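\documentclass{article}

\usepackage{amsmath,amssymb,theorem}

{\theorembodyfont{\slshape}
  \newtheorem{thm}{Theorem}[section]
  \newtheorem{cor}[thm]{Corollary}
  \newtheorem{lem}[thm]{Lemma}
  \newtheorem{prop}[thm]{Proposition}
}
{\theorembodyfont{\rmfamily}
  \newtheorem{prob}[thm]{Problem}
  \newtheorem{question}[thm]{Question}
}

\makeatletter
\renewcommand{\subsection}{\@startsection{subsection}{2}%
  {\z@}{-3.25ex plus -1ex minus-.2ex}{-1em}{\bf}}
\makeatother

\newenvironment{proof}{\noindent{\bf Proof:\ }}{\hspace*{\fill}$\Box$\par\vspace{1ex}}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Kb}{\bar{K}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ind}{Ind}
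\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\dlog}{dlog}

\title{Admissible $p$-groups over function fields\\ of $p$-adic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A finite group is admissible over a field $F$ if it is the Galois group of a maximal subfield of a central division algebra over $F$. For odd $p$, we show that an abelian $p$-group $P$ is admissible over $\QQ_p(t)$ if and only if it has a subgroup $M$ with two generators such that $|P|\leq|M|^2$. More generally, any $p$-group with an abelian subgroup of this kind is admissible over the function field of every $p$-adic curve.
\end{abstract}

\section{Introduction}

\subsection{}

Let $F$ be a field. Following Schacher \cite{Schacher}, a finite group $G$ is called {\sl admissible} over $F$ if some central division algebra over $F$ has a maximal subfield which is Galois over $F$ with group $G$. Throughout, $K$ denotes a finite extension of $\QQ_p$.

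\begin{prob}[The admissibility problem, wild case]\label{problem}
Let $F$ be the function field of a curve over $K$. Which $p$-groups are admissible over $F$?
\end{prob}

Schacher showed that a group which is admissible over $\QQ$ has metacyclic Sylow subgroups. Rational function fields were studied by Fein--Saltman--Schacher \cite{FSS}. For curves over a complete discretely valued field with algebraically closed residue field, Harbater--Hartmann--Krashen \cite{HHK} proved that a group of order prime to the residue characteristic is admissible if and only if its Sylow subgroups are abelian of rank at most two. Davidov \cite{Davidov} removed the restriction on the order in equal characteristic $p$. In that case there is no condition on the Sylow $p$-subgroup.

The closest earlier work is that of Reddy--Suresh \cite{RS}, who treat the fields of Problem \ref{problem} and groups of order prime to $p$. Such a group is admissible if its Sylow subgroups are abelian of rank at most four, and only if they are generated by four elements. For $p$-groups, it is clear that every Galois group over $K$ is admissible over $K(t)$. We know of no restriction in the literature.

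We solve Problem \ref{problem} for abelian groups over $\QQ_p(t)$, with $p$ odd. Write
\[
   d_K:=\dim_{\FF_p}K^\times/K^{\times p}.
\]
This number is $[K:\QQ_p]+2$ if $\mu_p\subset K$, and $[K:\QQ_p]+1$ otherwise.

\begin{thm}\label{abelianthm}
Let $p$ be odd and $A=\prod_i\ZZ/p^{a_i}$ a finite group, with $a_1\geq a_2\geq\ldots\geq 0$. Suppose that $K=\QQ_p$, or that $K(\mu_p)$ contains the $p^{a_2}$th roots of unity. Then $A$ is admissible over $K(t)$ if and only if
\[
     \sum_{i>d_K}a_i\;\leq\;a_1+a_2 .
\]
\end{thm}

For instance, $(\ZZ/p)^r$ is admissible over $K(t)$ if and only if $r\leq d_K+2$. For $a\geq1$, the group $\ZZ/p^a\times(\ZZ/p)^r$ is admissible over $\QQ_p(t)$ if and only if $r\leq a+2$. So there is a restriction, in contrast to characteristic $p$, but the rank is unbounded, in contrast to the tame case.

\subsection{}

Neither direction of Theorem \ref{abelianthm} is confined to abelian groups. In the following statements $p$ may be any prime. For a finite group $G$, let $m(G)$ be the largest order of a metacyclic $p$-subgroup. Let $l_K(G)$ be the largest power of $p$ which divides the order of a subgroup of $G$ that is a Galois group over $K$.

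\begin{prop}\label{necessary}
If $G$ is admissible over $K(t)$, then a Sylow $p$-subgroup of $G$ has order at most $m(G)\cdot\max\{m(G),l_K(G)\}$.
\end{prop}

This is a short consequence of the period-index theorem of Parimala--Suresh \cite{PS}. Most of the work goes into the existence theorem.

\begin{thm}\label{mainthm}
Let $P$ be a $p$-group. Suppose that $P$ has an abelian subgroup $M$, generated by two elements, such that $|P|\leq|M|^2$. Then $P$ is admissible over every finite extension $F$ of $K(t)$.
\end{thm}

In particular, every $p$-group $Q$ is a direct factor of an admissible group, namely of $Q\times\ZZ/|Q|$. The hypothesis of Theorem \ref{mainthm} is optimal in the following sense.

\begin{cor}\label{splitcor}
Let $P$ be a $p$-group of exponent $e$, and suppose that $\mu_e\subset K$. The following are equivalent.
\begin{enumerate}
\item $P$ is the Galois group of a maximal subfield of a central division algebra over $K(t)$ which is split by $K((t^{-1}))$.
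\item $P$ has an abelian subgroup $M$ with two generators such that $|P|\leq|M|^2$.
\end{enumerate}
\end{cor}

\begin{question}
Is the condition of Proposition \ref{necessary} sufficient for a $p$-group to be admissible over $K(t)$?
\end{question}

We leave this question open. Thus Problem \ref{problem} is not solved here for all nonabelian groups, nor for the pairs $(K,A)$ which Theorem \ref{abelianthm} excludes. For curves of positive genus we only prove existence.

\subsection{}

Our Brauer classes are cyclic classes attached to an unramified character, and their index can be as large as the square of their period. Such examples go back to Jacob and Tignol (appendix to \cite{Saltman}). By Lichtenbaum's duality \cite{Licht}, a cover of $\PP^1$ splits a class of this kind as soon as the valuations of one function satisfy a congruence at the points of the cover. We produce covers with this property by rigid patching, in the style of Harbater and Liu \cite{Liu95}, and by approximation at the cost of extra branch points, as in Garuti's paper \cite{Garuti}. As in the work of Henrio \cite{Henrio} and Bouw--Wewers \cite{BW}, wild covers are glued along annuli, and layers of degree $p$ are controlled by logarithmic differentials. The step which has no tame analogue is Proposition \ref{arithprop} (i). It rests on the congruence $w^m-1\equiv(w-1)^m \bmod p$ for powers $m$ of $p$.

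General tools are collected in \S \ref{tools}, and Proposition \ref{necessary} is proved in \S \ref{necsec}. In \S \ref{raysec} we construct a $P$-cover whose local degree stays at least $|M|$ along a ray. A pullback of this cover yields Theorem \ref{mainthm} in \S \ref{algsec}. The remaining case of Theorem \ref{abelianthm} is treated in \S \ref{absec}.

\section{Covers and Brauer classes on the $p$-adic line}\label{tools}

This section provides a criterion for a cover to split a Brauer class, a computation of an index, and three lemmas for constructing covers.

\subsection{}

We fix an algebraic closure $\Kb$ of $K$, with valuation $v$ such that $v(p)=1$. The letters $k,k',E$ denote finite extensions of $K$. We write $v_E$ for the valuation of $E$ with value group $\ZZ$, and $e_{E/k}$, $f_{E/k}$ for the ramification index and the residue degree. Discs and annuli are rigid analytic, with radii in $|\Kb^\times|$.

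A {\sl $G$-cover} over $k$ is a $G$-Galois algebra over $k(x)$, which need not be a field. We identify it with the normalization of $\PP^1_k$ in this algebra, and also with a homomorphism from the absolute Galois group of $k(x)$ to $G$, up to conjugation. Hence covers with abelian group can be added, and a $G$-cover can be twisted by a $Z$-cover if $Z\subset G$ is central. For $H\subset G$, an $H$-cover $\mu$ induces a $G$-cover $\Ind\mu$. A cover {\sl splits} at a point $y\in\PP^1(E)$ if $y$ is not a branch point and the fiber over $y$ has an $E$-rational point. The field $E$ is part of the datum $y$. `Almost all points' means all $E$-points, for all $E$, outside a fixed finite set of closed points.

Let $\psi_{k,n}$ be the unramified character of $k$ which sends the Frobenius to $1/n\in\QQ/\ZZ$. For $u\in k(x)^\times$ we have the cyclic class $(\psi_{k,n},u)\in\Br k(x)$. If $y\in\PP^1(E)$ is neither a zero nor a pole of $u$, then
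\begin{equation}\label{inv}
    \inv_E\,(\psi_{k,n},u)(y)=\frac{f_{E/k}\cdot v_E(u(y))}{n}\in\QQ/\ZZ .
\end{equation}

\begin{prop}\label{criterion}
Let $\xi$ be a $G$-cover over $K$ and $\alpha\in\Br K(t)$. Suppose that $\alpha(y)=0$ for almost all points $y$ at which $\xi$ splits. If $\alpha$ has index at least $|G|$ over an extension $F$ of $K(t)$, then $G$ is admissible over $F$, by means of the division algebra in the class of $\alpha_F$.
\end{prop}

\begin{proof}
Let $Y$ be a connected component of $\xi$. The pullback $\alpha_Y$ vanishes at almost all points of $Y$. Let $z\in Y$ be a closed point, with residue field $E$ and local parameter $\tau$, and let $\chi\in H^1(E,\QQ/\ZZ)$ be the residue of $\alpha_Y$ at $z$. On $Y\otimes_KE$, the class $\alpha_Y-(\chi,\tau)$ is unramified at the rational point given by $z$. Its value at $E$-points $z'$ near $z$ is therefore constant. Hence $(\chi,\tau(z'))$ does not depend on $z'\neq z$. Since $\tau(z')$ runs through all sufficiently small elements of $E^\times$, local duality gives $\chi=0$.

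So $\alpha_Y\in\Br Y$, and by continuity it vanishes at every closed point. By Lichtenbaum's theorem \cite{Licht}, a Brauer class with this property on a smooth projective curve over a $p$-adic field is zero. Thus every factor of the Galois algebra $\xi\otimes_{K(t)}F$ splits $\alpha_F$. By the assumption on the index, this algebra is a field and its degree equals the index. It is then a maximal subfield of the division algebra.
\end{proof}

\begin{lem}\label{indexlem}
Let $n=bc$, and let $\pi$ be a uniformizer of $k$. Let $g\in k(s)$ be a unit for the Gauss valuation whose reduction has a simple zero at a closed point of degree $b$. Then $(\psi_{k,n},\pi^cg)$ has index $n$ over the completion of $k(s)$ at the Gauss valuation.
\end{lem}

\begin{proof}
Over a complete discretely valued field, let $\gamma$ be an inertial class and $\chi$ an unramified character. Then the index of $\gamma+(\chi,\pi)$ is the order of $\chi$ times the index of $\bar\gamma$ over the residue extension defined by $\chi$ (\cite[Theorem 5.15]{JW}). We take $\gamma=(\psi_{k,n},g)$ and $\chi=\psi_{k,b}$. Over the constant extension of degree $b$, the class $\bar\gamma$ is cyclic of degree $c$, and its residue at a rational simple zero of $\bar g$ has order $c$. So its index is $c$.
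\end{proof}

\subsection{Patching}

Let $k'/k$ be finite, and let $D\subset\Aff^1_{k'}$ be a closed disc with center in $k'$ whose $[k':k]$ conjugates are pairwise disjoint. The projection $\PP^1_{k'}\to\PP^1_k$ identifies $D$ with an affinoid subdomain of $\PP^1_k$. An $E$-point of this subdomain determines a $k$-embedding of $k'$ into $E$.

\begin{lem}\label{patchlem}
Let $D'\subset D$ be a closed disc with the same center and smaller radius. Let $\xi$ and $\xi'$ be $G$-covers over $k$ and $k'$, respectively, which are isomorphic over $D-D'$. Then there is a $G$-cover over $k$ which is isomorphic to $\xi'$ over $D$ and to $\xi$ outside $D'$.
\end{lem}

\begin{proof}
The sets $D$ and $\PP^1_k-D'$ form an admissible covering of $\PP^1_k$. Glue the two covers along the intersection and apply rigid GAGA.
\end{proof}

The next lemma moves a construction over $k$ into a small disc of the $t$-line over $K$.

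\begin{lem}\label{insertlem}
Let $\zeta$ be a $G$-cover of the $s$-line over $k$, let $u\in k(s)^\times$ and $n\geq1$. Suppose that there is a point $s_0\in\PP^1(k)$ outside the disc $|s|\leq1$ at which $\zeta$ splits and $|u(s_0)|=1$. Write $k=K(\theta)$, and let $\Delta$ be a closed disc about $t=\theta$ with pairwise disjoint conjugates.

Then there are an identification $k(t)=k(s)$ under which $\Delta$ contains the disc $|s|\leq1$, a $G$-cover $\zeta_K$ over $K$ and a class $\alpha\in\Br K(t)$ with the following properties.
\begin{enumerate}
\item Outside $\Delta$, the cover $\zeta_K$ is trivial, and $\alpha$ is unramified with all values zero.
\item Over $\Delta$ we have $\zeta_K\cong\zeta$, and $\alpha(y)=(\psi_{k,n},u)(y)$ for almost all points $y$.
\item Over $k(s)$ we have $\alpha=(\psi_{k,n},uu')$, where $u'$ is a unit for the Gauss valuation with constant reduction.
\end{enumerate}
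\end{lem}

\begin{proof}
Choose an open disc $U$ about $s_0$, disjoint from $|s|\leq1$, over which $\zeta$ is trivial and $|u|=1$. Choose the identification such that $t(s_0)=\infty$ and such that the complement of $U$ lies in a disc $\Delta'$ about $\theta$ which is smaller than $\Delta$. Patching $\zeta$ with the trivial cover gives $\zeta_K$.

Let $uu'\in K(t)$ be the norm of $u$, and set $\alpha:=(\psi_{K,nf_{k/K}},uu')$. Each conjugate of $u$ has absolute value $1$ outside the corresponding conjugate of $\Delta$. So the norm has absolute value $1$ outside these discs, and $|u'|=1$ on $\Delta$. Now (i) and (ii) follow from \eqref{inv}. Since $|u'|=1$ on the whole disc $|s|\leq1$, the reduction of $u'$ is constant. This gives (iii).
\end{proof}

\begin{lem}\label{liftlem}
Let $Q$ be abelian of exponent $e$, suppose that $\mu_e\subset k$, and let $\kappa$ be the residue field of $k$. For every \'etale $Q$-cover of $\Aff^1_\kappa$ there is a $Q$-cover over $k$ whose restriction to the closed unit disc is the generic fiber of the formal \'etale lift.
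\end{lem}

\begin{proof}
The Tate algebra of the disc is a principal ideal domain. Hence the generic fiber of the lift is obtained by extracting roots of units. We may replace these units by sufficiently close polynomials.
\end{proof}

\section{The necessary condition}\label{necsec}

In this section we prove Proposition \ref{necessary} and one half of Corollary \ref{splitcor}. We use \cite[Theorem 1]{PS}: over the function field of a $p$-adic curve, the index of any Brauer class divides the square of its period.

\subsection{}

Let $L/K(t)$ be a Galois maximal subfield of a central division algebra, with group $G$. Let $\alpha$ be the $p$-primary part of the Brauer class. Its index is the order of a Sylow $p$-subgroup of $G$. Set $m:=m(G)$ and $l:=\max\{m,l_K(G)\}$.

Let $\chi$ be the residue of $\alpha$ at a closed point of $\PP^1_K$. Let $I\subset H\subset G$ be the inertia and the decomposition group of a place of $L$ above this point. The residue field has characteristic zero, so $I$ is cyclic. Let $I_p$ be its Sylow $p$-subgroup. Since $L$ splits $\alpha$, the character $|I_p|\cdot\chi$ factors through $H/I$. Choose $\sigma\in H$ of $p$-power order which is mapped to a generator of the image of this character. Then $I_p\langle\sigma\rangle$ is a metacyclic $p$-group whose order is at least the order of $\chi$. Hence $m\chi=0$.

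It follows that $\beta:=m\alpha$ lies in $\Br\PP^1_K=\Br K$. Let $y\in\PP^1(K)$ be a point where $L$ and $\alpha$ are unramified. The residue field of $L$ above $y$ splits $\alpha(y)$, and it is Galois over $K$ with group contained in $G$. Therefore $l\alpha(y)=0$, that is, $(l/m)\beta=0$. Let $k/K$ be an extension of degree $l/m$. It kills $\beta$, so the period of $\alpha$ over $k(t)$ divides $m$. Thus the index of $\alpha$ is at most $(l/m)\cdot m^2=ml$. This proves Proposition \ref{necessary}.

\subsection{}\label{neccor}

Suppose that $G=P$ is as in Corollary \ref{splitcor} and that (i) holds. The group $H$ acts on $I$ through the cyclotomic character, hence trivially. So $I\langle\sigma\rangle$ is abelian, and we may take for $m$ the largest order of an abelian subgroup with two generators. The constant class $\beta=m\alpha$ is split by $K((t^{-1}))$, so it is zero. We conclude that $|P|\leq m^2$, which is (ii).

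\section{Covers with large local degree along a ray}\label{raysec}

The goal of this section is Proposition \ref{arithprop}. We first construct a cover whose degree over the annuli about $x=0$ is large. Then we translate this into congruences for the valuations of its points.

\subsection{}

For irrational $r>0$, let $\mathcal{H}_r$ be the completion of $\Kb(x)$ with respect to
\[
     v_r\Big(\sum_ic_ix^i\Big):=\min_i\,\big(v(c_i)+ir\big).
\]
Its elements are the Laurent series over the completion of $\Kb$ with $v(c_i)+ir\to\infty$ for $|i|\to\infty$. The {\sl local degree} $\deg_\xi(r)$ of a cover $\xi$ is the order of the image of the absolute Galois group of $\mathcal{H}_r$ under $\xi$.

Write $\dlog g:=xg'/g$. The operator $x\,{\rm d}/{\rm d}x$ does not decrease $v_r$. Hence
\begin{equation}\label{dlog}
    g_1/g_2\in\mathcal{H}_r^{\times p}\quad\Longrightarrow\quad
    v_r(\dlog g_1-\dlog g_2)\geq1 .
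\end{equation}
For an open interval $J\subset(0,\infty)$ we set $A_J:=\{\,x\mid v(x)\in J\,\}$.

\begin{lem}\label{annulilem}
Let $\xi$ be a $G$-cover over $k$. After a finite extension of $k$, there is a finite set $\Sigma$ of positive rational numbers such that the following holds for every component $J$ of $(0,\infty)-\Sigma$. The cover is \'etale over $A_J$. Every connected component of $\xi$ over $A_J$ is an open annulus or a punctured disc over $k$, with a coordinate $w$ such that
\begin{equation}\label{annulus}
      x=w^{d}(1+z),\qquad |z|<1 .
\end{equation}
Here $d$ is the order of the stabilizer of the component. This stabilizer is a decomposition group at $v_r$ for all irrational $r\in J$, so $d=\deg_\xi(r)$.
\end{lem}

\begin{proof}
Mark $0$, $\infty$ and the branch points. By simultaneous semistable reduction (\cite[Theorem A]{ABBR}, \cite{Liu06}), after extending $k$ the marked line has a skeleton whose inverse image is a skeleton of the cover, with all annuli split over $k$. Let $\Sigma$ correspond to its vertices on the ray from the Gauss point to $0$. A finite map of degree $d$ between annuli or punctured discs has the form $x=\lambda w^d(1+z)$, and a further extension of $k$ absorbs $\lambda$. Such a map has exactly one point above $v_r$.
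\end{proof}

The conclusion persists if we enlarge $k$ or $\Sigma$.

\subsection{}

\begin{prop}\label{geomprop}
Let $P$ be a $p$-group, $M\subset P$ an abelian subgroup, and $\mu$ a geometrically connected $M$-cover which is branched at most at $0,1,\infty$. Let $0<\rho<1/2$ be rational. Then over some $k$ there is a $P$-cover $\xi$ such that
\begin{enumerate}
\item $\xi\cong\Ind\mu$ over the disc $v(x)\geq\rho$,
\item $\deg_\xi(r)\geq|M|$ for all irrational $r\in(0,1)$,
\item $\deg_\xi(r)=|P|$ for all sufficiently small irrational $r>0$.
\end{enumerate}
\end{prop}

\begin{proof}
We enlarge $k$ whenever necessary. Over $\Kb$, the subcovers of $\mu$ of degree $p$ are given by $p$th roots of functions $x^i(1-x)^j$, with $0\leq i,j<p$ not both zero. For these we have
\begin{equation}\label{smalldlog}
    v_r\big(\dlog x^i(1-x)^j\big)=v_r\Big(i-\frac{jx}{1-x}\Big)\leq r .
\end{equation}
By \eqref{dlog}, none of them is a $p$th power in $\mathcal{H}_r$ if $r<1$. Hence $\deg_\mu(r)=|M|$ for $0<r<1$.

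We use induction on $|P|$, the case $P=1$ being trivial. Let $Z\subset P$ be central of order $p$, and identify $Z$ with $\mu_p$. Let $\bar M$ be the image of $M$ in $\bar P:=P/Z$, and $\bar\mu$ the corresponding quotient of $\mu$. Let $\bar\xi$ be a cover as in the proposition for $(\bar P,\bar M,\bar\mu,\rho/2)$. Since $H^2(\Kb(x),Z)=0$, it lifts to a $P$-cover $\xi_1$.

Over the field of meromorphic functions on the disc $v(x)\geq\rho/2$, the covers $\xi_1$ and $\Ind\mu$ lift the same $\bar P$-cover. So they differ by the twist with a Kummer character. By Weierstrass preparation and approximation of units, a meromorphic function on this disc is a rational function times a $p$th power. After twisting $\xi_1$, we may therefore assume that $\xi_1\cong\Ind\mu$ over $v(x)\geq\rho/2$.

Apply Lemma \ref{annulilem} to $\xi_1$, with $\rho/2\in\Sigma$. For each interval $J\subset(0,\rho/2)$, choose a component over $A_J$. Each homomorphism from its stabilizer to $\mu_p$ defines a $\mu_p$-torsor over $A_J$. Line bundles on $A_J$ are trivial (\cite{Lazard}), so this torsor is given by the $p$th root of a unit $\vartheta$ on $A_J$. We obtain finitely many units $\vartheta$. Let $c(\vartheta)$ be the coefficient of $x$ in the Laurent series of $\dlog\vartheta$. Choose $a$ with $0<v(a)<1/2$ such that $v(a)\neq v(c(\vartheta))$ for all $\vartheta$. Choose $\lambda$ with $\rho/2<v(\lambda)<\rho$, and $N$ with $N(\rho-v(\lambda))>2$. Set
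\[
     q:=1+ax\cdot\frac{(x/\lambda)^N}{1+(x/\lambda)^N}.
\]
Let $\xi$ be the twist of $\xi_1$ by the Kummer character $\chi_q$ of $q$. On the disc $v(x)\geq\rho$ we have $v(q-1)>2$, so $q$ is a $p$th power there. This proves (i).

Let $r\in(0,1)$ be irrational, and restrict all homomorphisms to the absolute Galois group of $\mathcal{H}_r$. If $\chi_q$ is nontrivial on the kernel of $\xi_1$, then the image of $\xi$ contains $Z$, and
\begin{equation}\label{degstep}
     \deg_\xi(r)=p\cdot\deg_{\bar\xi}(r)\geq p\,|\bar M|\geq|M| .
\end{equation}
Suppose instead that $\chi_q$ factors through the image of $\xi_1$.

\medskip\noindent{\bf Case 1}: $r<\rho/2$. Then $q/\vartheta$ is a $p$th power in $\mathcal{H}_r$ for one of the units $\vartheta$. Since $v_r(x/\lambda)<0$, we have $v_r(\dlog q-ax)>v_r(ax)$. Moreover, $v_r(ax)<1$. So \eqref{dlog} gives $v_r(\dlog\vartheta-ax)>v_r(ax)$. This implies $v(c(\vartheta))=v(a)$, contrary to the choice of $a$. Hence \eqref{degstep} holds for all $r<\rho/2$, and (iii) follows by induction.

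\medskip\noindent{\bf Case 2}: $r>\rho/2$. Then $q\equiv x^i(1-x)^j$ modulo $p$th powers, for some $0\leq i,j<p$. We have $v_r(\dlog q)\geq v(a)+r>r$. By \eqref{dlog} and \eqref{smalldlog}, this forces $i=j=0$. So $\chi_q$ is trivial, and $\deg_\xi(r)=\deg_\mu(r)=|M|$. This completes the proof of (ii).
\end{proof}

\subsection{}

Close to $x=0$, the local degree of a cover is the order of a cyclic inertia group. If $M$ is not cyclic, we make up for the loss by an unramified twist.

\begin{prop}\label{arithprop}
Let $P$ be a $p$-group of order $n$, and $M$ an abelian subgroup with two generators, of order $m$. Set $b:=n/m$. Given a finite extension $k_0/K$, there exist a finite extension $k/k_0$ with uniformizer $\pi$, a number $\epsilon$ with $m\,v(\pi)<\epsilon\leq1$, and a $P$-cover $\xi$ over $k$ which splits at $\infty\in\PP^1(k)$, such that the following holds.
\begin{enumerate}
\item Suppose that $\xi$ splits at $y\in E$, where $v(y)=0$. Then $b\mid e_{E/k}$. If moreover $v(y-1)<\epsilon$, then $m\mid v_E(y-1)$.
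\item For every finite extension $k'/k$ there is a $P$-cover $\xi[k']$ over $k'$, isomorphic to $\xi$ over $v(x)\leq1/3$, with the following property. If $\xi[k']$ splits at $y\in E^\times$, where $v(y)>0$, then
\begin{equation}\label{ends}
       m\mid f_{E/k'}\cdot v_E(y).
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
Write $M=\ZZ/m_1\times\ZZ/m_2$. Let $k\supset k_0(\mu_m)$, and let $\mu$ be the $M$-cover given by $(1-x)^{1/m_1}$ and $x^{1/m_2}$. Let $\xi$ be as in Proposition \ref{geomprop}, with $\rho=1/3$. Choose $\Sigma$ as in Lemma \ref{annulilem}, with $1/3,2/3\in\Sigma$. We enlarge $k$ such that $\Sigma\subset2n\cdot v(k^\times)$ and such that $\xi$ splits at some $x_\infty\in k$ with $v(x_\infty)\leq-1$.

We first construct $\xi[k']$. Let $\kappa'$ be the residue field of $k'$, and choose $a\in\kappa'$ with nonzero trace to $\FF_p$. The Witt vector $(a\tau,0,\ldots,0)$ defines an \'etale $\ZZ/m_1$-cover of the affine $\tau$-line over $\kappa'$ which is split at $0$ and inert at $1$. Lift it by Lemma \ref{liftlem}, and substitute $\tau=\lambda/(\lambda-x)$, where $\lambda\in k$ and $v(\lambda)=2/3$. We obtain a $\ZZ/m_1$-cover $\nu$ which is trivial over $v(x)<2/3$. Over $v(x)>2/3$ it is given by an unramified character $\psi$ of $k'$ of order $m_1$. We regard $\nu$ as an $M$-cover via the first factor. By Lemma \ref{patchlem}, there is a cover $\xi[k']$ which agrees with $\xi$ over $v(x)<2/3$ and with $\Ind(\mu+\nu)$ over $v(x)\geq1/3$.

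We check \eqref{ends} in the present coordinate. If $v(y)\in\Sigma$, then $n\mid v_E(y)$. Otherwise $v(y)$ lies in one of the intervals $J$; let $d$ be as in \eqref{annulus}. If $v(y)<2/3$, then $d\mid v_E(y)$ by \eqref{annulus}, and $m\mid d$ by Proposition \ref{geomprop} (ii).

Suppose that $v(y)>2/3$. Then $\mu(y)+\psi=0$ over $E$. So $\mu$ splits at $y$ over an unramified extension of $E$, and again $d\mid v_E(y)$. Let $H\subset M$ be the stabilizer of the components of $\mu$ over $A_J$. It has order $d$. It surjects onto $\ZZ/m_2$, because $x^{1/m_2}$ defines a connected cover of $A_J$. Hence $\ZZ/m_1$ surjects onto $M/H$, and $\psi$ has order $m/d$ modulo $H$. But $\mu$ is trivial modulo $H$ over $A_J$, so $\psi$ becomes trivial modulo $H$ over $E$. Therefore $m/d$ divides $f_{E/k'}$, and \eqref{ends} follows.

Now let $\pi_0$ be a uniformizer of $k$, and introduce the coordinate
\[
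     \tilde x:=\frac{x}{\pi_0^m\,(1-x/x_\infty)} .
\]
The cover $\xi$ splits at $\tilde x=\infty$. The disc $v(\tilde x)\geq0$ is the disc $v(x)\geq v(\pi_0^m)$, and on it $v(\tilde x)=v(x)-v(\pi_0^m)$. Moreover, $0<v(\pi_0^m)<\min\Sigma\leq1/3$. Hence (ii) holds in the coordinate $\tilde x$.

The circle $v(\tilde x)=0$ lies over the first interval $J$, where $d=n$ by Proposition \ref{geomprop} (iii). By the maximum principle, there is $0<\epsilon\leq1$ such that $v(z)\geq\epsilon$ in \eqref{annulus} at all points over this circle. At an $E$-point of the cover over the circle we have $n\,v_E(w)=m\,e_{E/k}$. So $e_{E/k}=b\,v_E(w)$, and $w_1:=w^b/\pi_0$ is a unit of $E$. Modulo elements of valuation at least $\epsilon$, we get
\[
     \tilde x-1\;\equiv\;w_1^m-1\;\equiv\;(w_1-1)^m .
\]
If $v(\tilde x-1)<\epsilon$, then $v_E(\tilde x-1)=m\,v_E(w_1-1)$. This proves (i) in the coordinate $\tilde x$.

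Finally, replace $k$ by a totally ramified extension of large degree prime to $p$. This preserves (i) and (ii), and achieves $m\,v(\pi)<\epsilon$.
\end{proof}

\section{Construction of the division algebra}\label{algsec}

In this section we prove Theorem \ref{mainthm}. Set $n:=|P|$, $m:=|M|$ and $b:=n/m$. The hypothesis says that $b\mid m$.

\subsection{The pullback}

Let $X\to\PP^1_K$ be the finite map of smooth curves corresponding to $F/K(t)$. Choose $k_0$ such that $X$ has a $k_0$-point at which $t$ is finite and \'etale, and such that the residue field of $k_0$ has more than two elements. Let $k,\pi,\epsilon,\xi$ be as in Proposition \ref{arithprop}. Let $k'/k$ be unramified of degree $b$.

Choose monic polynomials $g_1,g_2,g_3\in k[s]$ of degree $b$, with integral coefficients, whose reductions are irreducible and distinct. The set $U_i$ defined by $|g_i|<1$ is an open unit disc over $k'$, centered at a root $s_i$ of $g_i$. On it we have $v(g_i)=v(s-s_i)$. Define
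\[
   h:=\pi(1+ps),\qquad u:=h^m\,\frac{g_1}{g_2},\qquad
   \phi:=\frac{1}{(1-h)(1-\pi^{2m}/h)}\cdot\frac{g_1g_2}{g_3^2}.
\]
On $U_i$, for $i=1,2$, we have $v(\phi)=v(s-s_i)$. Hence the pullbacks $\phi^*\xi[k]$ and $\phi^*\xi[k']$ are isomorphic over the annulus $0<v(s-s_i)\leq1/3$. Applying Lemma \ref{patchlem} twice, we obtain a $P$-cover $\zeta$ of the $s$-line over $k$ which agrees with $\phi^*\xi[k']$ over $U_1$ and $U_2$, and with $\phi^*\xi[k]$ elsewhere.

\begin{lem}\label{foldlem}
For almost all points $y\in\PP^1(E)$ at which $\zeta$ splits, $n$ divides $f_{E/k}\cdot v_E(u(y))$.
\end{lem}

\begin{proof}
We discard $\infty$, the zeros and poles of $h$, $u$ and $\phi$, and the points which $\phi$ sends to branch points. All functions are evaluated at $y$.

Suppose that $y\in U_1\cup U_2$. Then $f_{E/k}=b\,f_{E/k'}$ and $v_E(g_1/g_2)=\pm v_E(\phi)$. By \eqref{ends}, $m$ divides $f_{E/k'}\cdot v_E(g_1/g_2)$. Since $m\mid v_E(h^m)$, the claim follows.

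Outside $U_1\cup U_2$ we have $|g_1/g_2|=1$. So it remains to show that
\begin{equation}\label{goal}
      b\mid f_{E/k}\cdot v_E(h).
\end{equation}
On $U_3$ this holds because $b\mid f_{E/k}$. We may therefore assume that $|g_1g_2/g_3^2|=1$. Write $e:=e_{E/k}$ and $v_E(h)=je$, with $j\in\QQ$. If $j=0$ or $j=2m$, then \eqref{goal} is clear.

\medskip\noindent{\bf Case 1}: $j<0$ or $j>2m$. Then $v_E(\phi)$ equals $-v_E(h)$ or $v_E(h)-2me$, respectively, and is positive. By \eqref{ends} for $\xi[k]$, we get $m\mid f_{E/k}\cdot v_E(h)$.

\medskip\noindent{\bf Case 2}: $0<j<2m$ and $j\in\ZZ$. Then $v(\phi)=0$. By Proposition \ref{arithprop} (i), $b$ divides $e$, and hence $v_E(h)$.

\medskip\noindent{\bf Case 3}: $0<j<2m$ and $j\notin\ZZ$. Again $v(\phi)=0$. Since $j\neq1$, we have $v(s)\leq-1$, and so $v(g_1g_2/g_3^2-1)\geq1$. Since $j\neq m$, the elements $h$ and $\pi^{2m}/h$ have different valuations. The smaller one is less than $m\,v(\pi)<\epsilon\leq1$. Therefore
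\[
     v(\phi-1)=\min\{v(h),\,v(\pi^{2m}/h)\}<\epsilon .
\]
By Proposition \ref{arithprop} (i), $m$ divides $v_E(h)$ or $2me-v_E(h)$. In both cases $m\mid v_E(h)$.

\medskip\noindent
Since $b\mid m$, we obtain \eqref{goal} in all three cases.
\end{proof}

\subsection{The proof of Theorem \ref{mainthm}}

Let $s_0$ be the point where $h=1$. Then $|s_0|>1$, $|u(s_0)|=1$ and $\phi(s_0)=\infty$, so $\zeta$ splits at $s_0$. The values of $t$ at the $k$-points of $X$ where $t$ is \'etale contain a nonempty open subset of $k$. Hence they include a primitive element $\theta$ of $k/K$. Choose a disc $\Delta$ about $\theta$, with disjoint conjugates, over which $X\to\PP^1_K$ has a section.

Let $\zeta_K$ and $\alpha$ be given by Lemma \ref{insertlem}. By Lemma \ref{foldlem} and \eqref{inv}, $\alpha$ vanishes at almost all points at which $\zeta_K$ splits. We have $uu'=\pi^mg$, where $g$ is a unit for the Gauss valuation whose reduction is a constant multiple of $\bar g_1/\bar g_2$. By Lemma \ref{indexlem}, $\alpha$ has index $n$ over the completion of $k(s)$. Since $\Delta$ contains the disc $|s|\leq1$, the section embeds $F$ into this completion, over $K(t)$. So the index of $\alpha_F$ is at least $n$. Now Theorem \ref{mainthm} follows from Proposition \ref{criterion}.

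The point $t=\infty$ lies outside $\Delta$. Hence $\alpha$ is split by $K((t^{-1}))$. Together with \S \ref{neccor}, this proves Corollary \ref{splitcor}.

\section{Abelian groups}\label{absec}

We now prove Theorem \ref{abelianthm}. In particular, $p$ is odd.

\subsection{}

Write $A=B\times Q$, where $B$ is the product of the first $d_K$ factors. Let $M=\ZZ/m_1\times\ZZ/m_2\subset B$ be the product of the first two factors. Let $b,c,m$ be the orders of $B,Q,M$. The condition of the theorem says that $c\leq m$.

A subgroup of $A$ with $j$ generators has order at most $p^{a_1+\cdots+a_j}$. Therefore $m(A)=m$, and $l_K(A)\leq b$ by local class field theory. If $A$ is admissible, then Proposition \ref{necessary} gives $bc\leq mb$. So the condition is necessary, for every $K$. If $K=\QQ_p$, then $d_K=2$ and $B=M$, and the condition is sufficient by Theorem \ref{mainthm}.

From now on we assume that $c\leq m$ and that $k:=K(\mu_p)$ contains $\mu_{m_2}$. The pro-$p$ completion of $K^\times$ is $\ZZ_p^{d_K}$ if $k\neq K$, and $\ZZ_p^{d_K-1}\times\mu_{p^\infty}(K)$ if $k=K$. In both cases it surjects onto $B$. We fix a surjection $\chi_0:\Gal(\Kb/K)\to B$, and write $\chi_M$ for its component in $M$. Let $k'/k$ be unramified of degree $b$.

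We will use a constant Brauer class of order $b$, so we cannot enlarge $k$ as in \S \ref{raysec}. Instead we use two covers: a $Q$-cover on a thin annulus, and an $M$-cover on the disc inside it.

\begin{lem}\label{thinlem}
There are a rational number $\epsilon>0$ and a $Q$-cover $\eta$ over $k$, split at $\infty\in\PP^1(k)$, such that $c\mid v_E(y)$ whenever $\eta$ splits at $y\in E$ and $0<v(y)<\epsilon$.
\end{lem}

\begin{proof}
Let $\kappa$ be the residue field of $k$. For each cyclic factor of $Q$, take a Witt vector $(\tau^j,0,\ldots,0)$, with distinct positive exponents $j$ prime to $p$. This defines a geometrically connected \'etale $Q$-cover of the affine $\tau$-line over $\kappa$. It splits at $0$, and is totally ramified at $\infty$ because $\PP^1$ is geometrically simply connected. The exponent of $Q$ divides $m_2$, so Lemma \ref{liftlem} applies. Let $\eta$ be the resulting cover, with $x:=1/\tau$.

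The function field $L$ of $\eta$ is inert at the Gauss valuation, and the residue extension $\bar L/\kappa(x)$ has degree $c$ and is totally ramified at $x=0$. Let $w\in L$ reduce to a uniformizer at the point above $0$. Then $x/w^c$ reduces to a unit at this point. So the coefficients of its characteristic polynomial over $k(x)$ are integral for the Gauss valuation, their reductions are regular at $0$, and the reduction of the constant term does not vanish at $0$. On a sufficiently thin annulus $0<v(x)<\epsilon$, these coefficients therefore have absolute value at most $1$, with equality for the constant term. Hence $|x|=|w|^c$ at all points of the cover over this annulus.
\end{proof}

\begin{lem}\label{innerlem}
There is an $M$-cover $\mu$ over $k'$ which is trivial over $v(x)\leq\epsilon/3$, and such that $m\mid f_{E/k'}\cdot v_E(y)$ whenever $\mu+\chi_M$ splits at $y\in E^\times$ and $v(y)\geq\epsilon$.
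\end{lem}

\begin{proof}
Let $a\in\Kb^\times$ and $j\in\{0,1\}$. Choose $N$ with $N\epsilon/2\in\ZZ$, and set
\[
     z:=p^{-N\epsilon/2}x^N,\qquad q:=\frac{ax^j+z}{1+z}.
\]
For large $N$, the function $q$ is arbitrarily close to $1$ on $v(x)\leq\epsilon/3$, and $q/(ax^j)$ is arbitrarily close to $1$ on $v(x)\geq\epsilon$. So a Kummer cover defined by $q$, of given degree, is trivial over the first disc and agrees with that of $ax^j$ over the second.

Since $\mu_{m_2}\subset k'$, the case $j=1$ gives the second component of $\mu$, in such a way that the second component of $\mu+\chi_M$ is given by $x^{1/m_2}$ over $v(x)\geq\epsilon$.

Set $k'':=k'(\mu_{m_1})$. Since $p$ is odd, $H^1(\Gal(k''/k'),\mu_{m_1})=0$. So restriction from $k'$ to $k''$ is injective on $H^1(\,\cdot\,,\mu_{m_1})$. By local duality, corestriction from $k''$ to $k'$ is surjective on $H^1(\,\cdot\,,\ZZ/m_1)$. We apply the case $j=0$ over $k''$ and corestrict. This yields a $\ZZ/m_1$-cover over $k'$ which is trivial over $v(x)\leq\epsilon/3$ and equal to any prescribed character of $k'$ over $v(x)\geq\epsilon$. We choose it such that the first component of $\mu+\chi_M$ is an unramified character of order $m_1$ over the latter disc. A point $y$ as in the lemma then satisfies $m_1\mid f_{E/k'}$ and $m_2\mid v_E(y)$.
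\end{proof}

\subsection{The proof of Theorem \ref{abelianthm}}

Choose polynomials $g_1,g_2\in k[s]$ of degree $b$ and define $U_1,U_2$ as in \S \ref{algsec}. Set $u:=g_1/g_2$ and $\phi:=u/(u-1)^2$. On $U_i$ we have $v(\phi)=v(s-s_i)=\pm v(u)$. At $s=\infty$ we have $u=1$ and $\phi=\infty$. By Lemma \ref{patchlem}, there is an $M$-cover over $k$ which agrees with $\phi^*\mu$ over $U_1\cup U_2$ and is trivial elsewhere. Together with $\phi^*\eta$ it defines an $(M\times Q)$-cover $\zeta$, which splits at $s=\infty$.

Apply Lemma \ref{insertlem} to $\zeta$, $u$ and $n:=bc$, and let $\zeta_K$ and $\alpha$ be the result. Since $[k:K]$ is prime to $p$, there is a class $\beta\in\Br K$ of order $b$ whose restriction to $k$ is $(\psi_{k,b},\pi)$, where $\pi$ is a uniformizer of $k$. Over $k(s)$ we have $\alpha+\beta=(\psi_{k,n},\pi^cuu')$. By Lemma \ref{indexlem}, the index of $\alpha+\beta$ is at least $n=|A|$.

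Let $y\in\PP^1(E)$ be a point at which the $A$-cover $\zeta_K+\chi_0$ splits. By Proposition \ref{criterion}, it suffices to show that $\alpha(y)=0$ and $\beta_E=0$, for almost all such $y$.

If $y\notin U_1\cup U_2$, then $\alpha(y)=0$, and the $M$-component of $\zeta_K$ splits at $y$. Hence $\chi_0$ is trivial over $E$. So $b\mid[E:K]$ and $\beta_E=0$.

If $y\in U_1\cup U_2$, then $E$ contains $k'$, so again $\beta_E=0$. By \eqref{inv},
\[
     \inv_E\alpha(y)=\pm\frac{f_{E/k'}\cdot v_E(\phi(y))}{c}.
\]
For $v(\phi(y))<\epsilon$ this vanishes by Lemma \ref{thinlem}, applied to the $Q$-component. For $v(\phi(y))\geq\epsilon$ it vanishes by Lemma \ref{innerlem}, applied to the $M$-component, because $c\mid m$. This proves Theorem \ref{abelianthm}. \hspace*{\fill}$\Box$

\end{document}
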